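\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{quoted}{Elliptic estimate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathbf W}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the existence of weak solutions\\
to the Cahn--Hilliard--Biot system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels, Garcke and Haselb\"ock proved that the visco-elastic
Cahn--Hilliard--Biot system, with phase-dependent coefficients and mixed
boundary conditions, has global weak solutions. We prove their theorem in
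full, under weaker hypotheses, with one unregularized Galerkin scheme and one
passage to the limit. The main difficulty is the strong convergence of the
strain and the fluid content. It follows from two one-line identities and
Gronwall's lemma. A variant of the argument gives global weak solutions
without visco-elasticity.
\end{abstract}

\section{Introduction}

The Cahn--Hilliard--Biot system \cite{SBNR} describes flow through a
deformable porous solid with two phases. Its unknowns are the phase field
$\ph$, the chemical potential $\mu$, the displacement $u$, the fluid content
$\theta$ and the pressure $p$. The poro-elastic energy density is
\[
w(s,E,\theta)=\C(s)\big(E-\T(s)\big):\big(E-\T(s)\big)
+\tfrac12M(s)\big(\theta-\alpha(s)\tr E\big)^2 ,
\]
for $s,\theta\in\R$ and $E\in\R^{n\times n}_{\rm sym}$. Its partial
derivatives are $w_s$ and
\begin{equation}\label{dw}
w_\theta=M(s)\big(\theta-\alpha(s)\tr E\big),\qquad
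w_E=2\C(s)\big(E-\T(s)\big)-\alpha(s)\,w_\theta\, I .
\end{equation}
Write $\E u=\frac12(\nabla u+\nabla u^\top)$ and $\xi=(\ph,\E u,\theta)$, and
let a dot denote $\partial_t$. With a Kelvin--Voigt viscosity $\C_\nu$, the
system reads
\begin{align*}
\dot\ph&=\Div(m(\ph)\nabla\mu)+R(\xi),
 &\mu&=-\eps\Delta\ph+\eps^{-1}\psi'(\ph)+w_s(\xi),\\
-\Div\sigma&=f, &\sigma&=\C_\nu(\ph)\E\dot u+w_E(\xi),\\
\dot\theta&=\Div(\kappa(\ph)\nabla p)+S(\xi), &p&=w_\theta(\xi).
\end{align*}
The normal derivatives of $\ph$ and $\mu$ vanish on
$\partial\Omega=\Gamma_D\cup\Gamma_N$. On $\Gamma_D$ we require $u=0$ and
$p=0$. On $\Gamma_N$ the traction is $g$ and the fluid flux vanishes.

The energy estimate gives only weak $L^2$ convergence of approximate strains
and fluid contents. Since $w_s$ is quadratic in $(E,\theta)$, an existence
proof has to upgrade this to strong convergence.

\paragraph{Known results.}
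Riethm\"uller, Storvik, Both and Radu \cite{RSBR} use a Galerkin method for
constant $M$ and $\alpha$ and a constant volumetric viscosity. Fritz \cite{F}
uses a Galerkin method when $\alpha$ and $\C_\nu$ do not depend on $\ph$. For
$\alpha=\alpha(\ph)$ he adds a term $\Delta^2\ph$ to the model. Both papers
prescribe $u=0$ on the whole boundary. Short-time well-posedness is studied in
\cite{AH}, and discrete schemes in \cite{BF,RS}.

The general case is the theorem of Abels, Garcke and Haselb\"ock \cite{AGH},
and theirs is the only proof of it that I know. They add $\Delta^2\ph$ to
$\mu$, add $-\Delta\theta$ to $p$, and mollify the momentum balance. They solve
a semi-discrete problem by non-autonomous maximal regularity, a continuous
dependence estimate and the Leray--Schauder principle. They then pass to three
successive limits, using time-translation estimates for the pressure, elliptic
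regularity in Bessel potential spaces and convergence of resolvents. They
remark that a Faedo--Galerkin ansatz should also suffice, but do not carry this
out. They also point out that their compactness argument for the discrete
pressure needs the regularization.

\paragraph{What is new.}
We prove the theorem of \cite{AGH} without any of these devices. The
simplification is that we do not first prove compactness of the pressure. The
approximate pressures $p_k$ are bounded in $L^2(0,T;H^1_{\Gamma_D})$, and
$\theta_k\to\theta$ strongly in the dual of this space. Hence
$\iint p_k(\theta_k-\theta)\to0$, and this bounds the error in $\theta$ by the
error in $\E u$. The momentum balance bounds the error in $\E\dot u$ by the
errors in $\theta$ and $\E u$. Gronwall's lemma then shows that all three
errors tend to zero.

This argument never differentiates $M(\ph_k)$ or $\alpha(\ph_k)$, so no extra
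regularity of $\ph_k$ is needed. It also needs no special bases, so truncated
initial data can be placed directly in the Galerkin spaces. Existence therefore
holds on Lipschitz domains in every dimension, with no convexity assumption on
$\psi$. Section~\ref{s:inviscid}, which is not needed for the main theorem,
treats the original model of \cite{SBNR}, where $\C_\nu=0$. I know of no earlier
global existence proof for that model with phase-dependent $M$ and $\alpha$.

\paragraph{What is borrowed.}
The form of the Galerkin equations and the energy estimate are as in
\cite{AGH,BF,RSBR}. Step~2 below is Hopf's compactness argument \cite{H}.
Testing the momentum balance with the error is standard for Cahn--Larch\'e
systems \cite{G,GLS}. It is combined with the velocity error and Gronwall's
lemma in \cite{AGH}, once the pressure is known to converge strongly. Pairing
compactness in a negative norm with a bound in $H^1$ is a familiar device for
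degenerate parabolic equations; see \cite{M}. The existence proof uses only
textbook analysis. The supplementary $W^{1,q}$ statement uses the elliptic
estimate of Herzog, Meyer and Wachsmuth \cite{HMW}, as it does in \cite{AGH}.

\section{The theorem}

Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain. Let
$\Gamma_D\subset\partial\Omega$ be closed and of positive surface measure, and
put $\Gamma_N=\partial\Omega\setminus\Gamma_D$. Fix $\eps,T>0$ and put
$Q=(0,T)\times\Omega$. Let $W^{1,q}_{\Gamma_D}$ be the closure in
$W^{1,q}(\Omega)$ of the restrictions of functions in
$C_c^\infty(\R^n\setminus\Gamma_D)$, and set
\[
V=H^1(\Omega),\qquad X=W^{1,2}_{\Gamma_D},\qquad
\W^q=(W^{1,q}_{\Gamma_D})^n,\qquad U=\W^2 .
\]
We write $(a,b)=\int_\Omega a\cdot b$ and $\|a\|=(a,a)^{1/2}$, and abbreviate
$L^2(0,T;V)$ to $L^2(V)$, and so on. By the inequalities of Poincar\'e and
Korn, $\|\nabla y\|$ and $\|\E\eta\|$ are equivalent norms on $X$ and $U$.
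Constants $c,C>0$ depend only on the data and on $T$. We assume the following.

\begin{itemize}
\item[(H1)] $\psi\in C^1(\R)$, $\psi\ge0$ and $s^2\le C(1+\psi(s))$. For each
$\delta>0$ there is $C_\delta$ with $|\psi'|\le\delta\psi+C_\delta$.
\item[(H2)] $\C,\C_\nu,M,\alpha,m,\kappa$ are bounded and continuous on $\R$.
The maps $\C,M,\alpha$ and $\T:\R\to\R^{n\times n}_{\rm sym}$ are $C^1$ with
bounded derivatives. We have $M,m,\kappa\ge c$, and $\C(s),\C_\nu(s)$ are
symmetric operators on $\R^{n\times n}_{\rm sym}$ with
$\C(s),\C_\nu(s)\ge c\,\mathrm{Id}$.
\item[(H3)] $R$ and $S$ are continuous, $|R|\le C$ and
$|S(s,E,\theta)|\le C(1+|s|+|E|+|\theta|)$. Moreover $f\in L^2(\Omega)^n$ and
$g\in L^2(\Gamma_N)^n$. We put $\ell(\eta)=(f,\eta)+\int_{\Gamma_N}g\cdot\eta$.
\item[(H4)] $\ph_0\in V$, $\psi(\ph_0)\in L^1(\Omega)$, $u_0\in U$ and
$\theta_0\in L^2(\Omega)$.
\end{itemize}

\begin{theorem}\label{main}
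Assume \textup{(H1)--(H4)}.

\textup{(i)} There are functions $\ph,\mu,u,\theta,p$ with
$(\ph,u,\theta)(0)=(\ph_0,u_0,\theta_0)$ and
\begin{equation}\label{spaces}
\begin{gathered}
\ph\in L^\infty(V)\cap H^1(V'),\qquad \psi(\ph)\in L^\infty(L^1),\qquad
\mu\in L^2(V),\qquad u\in H^1(U),\\
\theta\in L^\infty(L^2)\cap H^1(X'),\qquad p\in L^2(X)\cap L^\infty(L^2),
\end{gathered}
\end{equation}
such that, for almost every $t$ and with $\xi=(\ph,\E u,\theta)$,
\begin{subequations}\label{sys}
\begin{align}
\langle\dot\ph,z\rangle+(m(\ph)\nabla\mu,\nabla z)&=(R(\xi),z)
 &&\forall z\in V,\label{a}\\
\eps(\nabla\ph,\nabla z)+(\eps^{-1}\psi'(\ph)+w_s(\xi),z)&=(\mu,z)
 &&\forall z\in V\cap L^\infty,\label{b}\\
(\C_\nu(\ph)\E\dot u+w_E(\xi),\E\eta)&=\ell(\eta)
 &&\forall \eta\in U,\label{c}\\
\langle\dot\theta,y\rangle+(\kappa(\ph)\nabla p,\nabla y)&=(S(\xi),y)
 &&\forall y\in X,\label{d}\\
(w_\theta(\xi),y)&=(p,y)
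 &&\forall y\in X.\label{e}
\end{align}
\end{subequations}
All norms in \eqref{spaces} are bounded by a constant depending only on the
data and on $T$.

\textup{(ii)} Suppose also that $n\le3$, that $\Omega\cup\Gamma_N$ is regular
in the sense of Gr\"oger \cite{Gr}, and that $u_0\in\W^r$ with $r>2$. Then
$u\in H^1(\W^q)$ for some $q\in(2,r]$, and hence for all smaller $q>2$.
\end{theorem}

This contains the main theorem of \cite[Section~3]{AGH}. Assumptions
(A1)--(A11) there, with $u_0\in U$ and $\theta_0\in L^2(\Omega)$, imply
(H1)--(H4) and the geometric hypotheses of (ii). The only point to check is
$s^2\le C(1+\psi(s))$. It holds because there $\psi=\psi_1+\psi_2$, where
$\psi_1$ grows superquadratically and $\psi_2''$ is bounded. Since $X$ is dense
in $L^2$, equation \eqref{e} says that $p=M(\ph)(\theta-\alpha(\ph)\Div u)$
a.e. Inserting time-dependent test functions in \eqref{a}--\eqref{d} and
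integrating gives the weak formulation of \cite{AGH}. In (ii), \cite{AGH}
asserts only $u\in L^2(\W^q)$.

\section{Proof of existence}\label{s:proof}

By (H2), $w\ge0$, the functions $w_E,w_\theta$ have at most linear growth in
$(s,E,\theta)$, and $w,w_s$ have at most quadratic growth. Also
$|E-\T(s)|^2+(\theta-\alpha(s)\tr E)^2\le Cw$, which gives
$|E|^2+\theta^2\le C(1+s^2+w)$. Together with (H1), this shows that the energy
\[
F=F(\ph,u,\theta)=\int_\Omega\frac\eps2|\nabla\ph|^2+\frac1\eps\psi(\ph)+w(\xi)
\]
satisfies
\begin{equation}\label{coerc}
\|\ph\|_V^2+\|\psi(\ph)\|_{L^1}+\|u\|_U^2+\|\theta\|^2
+\|\eps^{-1}\psi'(\ph)+w_s(\xi)\|_{L^1}\le C(1+F).
\end{equation}
We shall use the following standard consequence of dominated convergence.
\begin{itemize}
\item[(N)] Let $v_k\to v$ in $L^2(Q)^N$ and let $h$ be continuous. Then
$h(v_k)\to h(v)$ in $L^2(Q)$ if $h$ has at most linear growth, and in $L^1(Q)$
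if $h$ has at most quadratic growth.
\end{itemize}

\subsection*{Step 1. The Galerkin scheme and the energy estimate}

Let $a_k$ and $b_k$ minimize $\psi$ on $(-\infty,-k]$ and $[k,\infty)$,
respectively, and put $\ph_{0,k}=\min\{\max\{\ph_0,a_k\},b_k\}$. Then
$\ph_{0,k}\in V\cap L^\infty$ and
\[
\psi(\ph_{0,k})\le\psi(\ph_0),\qquad \|\ph_{0,k}\|_V\le\|\ph_0\|_V,\qquad
\ph_{0,k}\to\ph_0\ \text{ in }L^2 .
\]
Choose dense sequences $(y_j)$ in $X$ and $(\eta_j)$ in $U$. Choose a sequence
$(z_j)$ in $V\cap L^\infty$ that contains a $V$-dense subset of
$\{z\in V:|z|\le N\}$ for each $N\in\mathbb N$. Then $(z_j)$ is dense in $V$.
Set
\[
Z_k=\spn\{1,\ph_{0,k},z_1,\dots,z_k\},\quad
U_k=\spn\{u_0,\eta_1,\dots,\eta_k\},\quad
Y_k=\spn\{y_1,\dots,y_k\}.
\]
Let $P_k$ be the $U$-orthogonal projection onto $U_k$, and $\Pi_k$ the
$L^2$-orthogonal projection onto $Y_k$. They converge strongly to the identity
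on $U$ and $L^2(\Omega)$, and hence on $L^2(U)$ and $L^2(Q)$.

The Galerkin problem is \eqref{sys} with
\[
\ph_k(t),\mu_k(t),z\in Z_k,\qquad u_k(t),\eta\in U_k,\qquad
\theta_k(t),p_k(t),y\in Y_k,
\]
and $(\ph_k,u_k,\theta_k)(0)=(\ph_{0,k},u_0,\Pi_k\theta_0)$. We call its
equations \eqref{a}$_k$--\eqref{e}$_k$ and write
$\xi_k=(\ph_k,\E u_k,\theta_k)$.

Since $Z_k\subset L^\infty$, dominated convergence shows that all terms of
these equations are continuous in the unknowns, and that $F$ is $C^1$ on
$Z_k\times U_k\times Y_k$. Equations \eqref{b}$_k$ and \eqref{e}$_k$ express
$\mu_k$ and $p_k$ as continuous functions of $(\ph_k,u_k,\theta_k)$. The other
three then do the same for $(\dot\ph_k,\dot u_k,\dot\theta_k)$, because the
form $(\C_\nu(\ph_k)\E\,\cdot\,,\E\,\cdot\,)$ is positive definite on $U_k$. By
Peano's theorem there is a $C^1$ solution $(\ph_k,u_k,\theta_k)$, and it can be
continued as long as it stays bounded.

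Test the five equations with $\mu_k,\dot\ph_k,\dot u_k,p_k,\dot\theta_k$, in
this order. For $F_k=F(\ph_k,u_k,\theta_k)$ we obtain
\begin{multline}\label{energy}
\dot F_k+(m(\ph_k)\nabla\mu_k,\nabla\mu_k)
+(\C_\nu(\ph_k)\E\dot u_k,\E\dot u_k)+(\kappa(\ph_k)\nabla p_k,\nabla p_k)\\
=(R(\xi_k),\mu_k)+\ell(\dot u_k)+(S(\xi_k),p_k).
\end{multline}
Taking $z=1$ in \eqref{b}$_k$ and using \eqref{coerc} gives
$|\int_\Omega\mu_k|\le C(1+F_k)$, and so
$\|\mu_k\|_V\le C(\|\nabla\mu_k\|+1+F_k)$. By (H3), the right side of
\eqref{energy} is therefore at most
\[
C\big(\|\nabla\mu_k\|+1+F_k+\|\dot u_k\|_U+(1+F_k)^{1/2}\|p_k\|_X\big).
\]
Young's inequality yields
\[
\dot F_k+c\big(\|\nabla\mu_k\|^2+\|\dot u_k\|_U^2+\|p_k\|_X^2\big)\le C(1+F_k).
\]
We have $F_k(0)\le C$. By Gronwall's lemma the solution exists on $[0,T]$, and
\begin{equation}\label{bound}
\sup_{[0,T]}\big(\|\ph_k\|_V+\|\psi(\ph_k)\|_{L^1}+\|u_k\|_U+\|\theta_k\|\big)
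+\|\mu_k\|_{L^2(V)}+\|\dot u_k\|_{L^2(U)}+\|p_k\|_{L^2(X)}\le C .
\end{equation}

\subsection*{Step 2. Compactness}

Fix $j$. By \eqref{a}$_k$, \eqref{d}$_k$ and \eqref{bound}, the scalar
functions $(\ph_k(\cdot),z_j)$ and $(\theta_k(\cdot),y_j)$, $k\ge j$, are
bounded in $H^1(0,T)$. By Arzel\`a--Ascoli and a diagonal argument, along a
subsequence they converge uniformly for every $j$. Both $(z_j)$ and $(y_j)$ are
dense in $L^2$. In view of \eqref{bound}, there are thus bounded, weakly
continuous maps $\ph:[0,T]\to V$ and $\theta:[0,T]\to L^2$ with
\[
\ph_k(t)\wto\ph(t)\text{ in }V,\qquad \theta_k(t)\wto\theta(t)\text{ in }L^2
\qquad\text{for every }t\in[0,T].
\]
The embedding $V\subset L^2$ is compact, and so is $L^2\subset X'$, the adjoint
of $X\subset L^2$. Hence $\ph\in C([0,T];L^2)$, and dominated convergence in
$t$ gives
\begin{equation}\label{cpt}
\ph_k\to\ph\text{ in }L^2(Q),\qquad \theta_k\to\theta\text{ in }L^2(X'),\qquad
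\theta_k\wto\theta\text{ in }L^2(Q).
\end{equation}
Along a further subsequence, $\ph_k\to\ph$ a.e.\ in $Q$ and
\[
\mu_k\wto\mu\text{ in }L^2(V),\qquad u_k\wto u\text{ in }H^1(U),\qquad
p_k\wto p\text{ in }L^2(X).
\]
These convergences give $(\ph,u,\theta)(0)=(\ph_0,u_0,\theta_0)$.

\subsection*{Step 3. Strong convergence of strain and fluid content}

Put $d_k=\theta_k-\theta$ and $e_k=\E(u_k-u)$. We know that $d_k$, $e_k$ and
$\dot e_k$ tend to $0$ weakly in $L^2(Q)$. We claim that they do so strongly.
Define
\begin{align*}
\pi_k&=w_\theta(\ph_k,\E u_k,\theta_k),&
\sigma_k&=\C_\nu(\ph_k)\E\dot u_k+w_E(\ph_k,\E u_k,\theta_k),\\
\bar\pi_k&=w_\theta(\ph_k,\E u,\theta),&
\bar\sigma_k&=\C_\nu(\ph_k)\E\dot u+w_E(\ph_k,\E u,\theta).
\end{align*}
The sequences in the first row are bounded in $L^2(Q)$, by \eqref{bound}. Those
in the second row converge strongly in $L^2(Q)$, by \eqref{cpt} and (N).

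Fix $t\in(0,T]$, and write $(\cdot,\cdot)_t$ and $\|\cdot\|_t$ for the inner
product and norm of $L^2((0,t)\times\Omega)$. Test \eqref{e}$_k$ with
$\theta_k-\Pi_k\theta$, and \eqref{c}$_k$ with $\dot u_k-P_k\dot u$. After
rearranging,
\begin{align}
(\pi_k,d_k)_t&=(p_k,d_k)_t+(\pi_k-p_k,\Pi_k\theta-\theta)_t,\label{key1}\\
(\sigma_k,\dot e_k)_t&=\int_0^t\ell(\dot u_k-P_k\dot u)
+\big(\sigma_k,\E(P_k\dot u-\dot u)\big)_t.\label{key2}
\end{align}
All four terms on the right tend to $0$. Indeed, by \eqref{bound} and
\eqref{cpt},
\[
|(p_k,d_k)_t|\le\|p_k\|_{L^2(X)}\|d_k\|_{L^2(X')}\to0 .
\]
Next, $\dot u_k-P_k\dot u\wto0$ in $L^2(U)$. Finally, the last term in each line
pairs a bounded sequence with one that tends to $0$ strongly.

Since $\bar\pi_k$ and $\bar\sigma_k$ converge strongly, we may subtract them:
\begin{equation}\label{null}
(\pi_k-\bar\pi_k,d_k)_t\to0,\qquad(\sigma_k-\bar\sigma_k,\dot e_k)_t\to0 .
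\end{equation}
By \eqref{dw},
\begin{align*}
\pi_k-\bar\pi_k&=M(\ph_k)\big(d_k-\alpha(\ph_k)\tr e_k\big),\\
\sigma_k-\bar\sigma_k&=\C_\nu(\ph_k)\dot e_k+2\C(\ph_k)e_k
-\alpha(\ph_k)(\pi_k-\bar\pi_k)I .
\end{align*}
All coefficients here are bounded, and $M$ and $\C_\nu$ are uniformly positive.
So \eqref{null} and Young's inequality give
\[
\|d_k\|_t^2\le C\|e_k\|_t^2+o(1),\qquad
\|\dot e_k\|_t^2\le C\big(\|e_k\|_t^2+\|d_k\|_t^2\big)+o(1),
\]
and therefore
\begin{equation}\label{close}
\|d_k\|_t^2+\|\dot e_k\|_t^2\le C\int_0^t\|e_k(\tau)\|^2\,d\tau+o(1).
\end{equation}
Here $C$ is independent of $t$ and $k$, and $o(1)\to0$ as $k\to\infty$ for each
fixed $t$.

Since $e_k(0)=0$, we have $\|e_k(t)\|^2\le T\|\dot e_k\|_t^2\le C$. By
\eqref{close} and the reverse Fatou lemma, the bounded measurable function
$\rho(t)=\limsup_k\|e_k(t)\|^2$ satisfies $\rho(t)\le C\int_0^t\rho$. Hence
$\rho=0$ by Gronwall's lemma. Dominated convergence gives $\|e_k\|_T\to0$, and
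\eqref{close} with $t=T$ proves the claim. Thus
\begin{equation}\label{strong}
\xi_k\to\xi\quad\text{and}\quad\E\dot u_k\to\E\dot u\qquad\text{in }L^2(Q).
\end{equation}

\subsection*{Step 4. Passage to the limit}

By \eqref{strong} and (N), the sequences $R(\xi_k)$, $S(\xi_k)$, $\pi_k$ and
$\sigma_k$ converge in $L^2(Q)$ to the corresponding terms of \eqref{sys}, and
$w_s(\xi_k)\to w_s(\xi)$ in $L^1(Q)$. Also by (N),
$m(\ph_k)\nabla z_j\to m(\ph)\nabla z_j$ and
$\kappa(\ph_k)\nabla y_j\to\kappa(\ph)\nabla y_j$ in $L^2(Q)$. For measurable
$G\subset Q$ and every $\delta>0$, (H1) and \eqref{bound} give
\[
\int_G|\psi'(\ph_k)|\le C\delta+C_\delta|G| .
\]
So $\psi'(\ph_k)\to\psi'(\ph)$ in $L^1(Q)$ by Vitali's theorem.

Fix $j$ and $\chi\in C_c^\infty(0,T)$. For $k\ge j$, test the Galerkin
equations with $\chi z_j$, $\chi\eta_j$ or $\chi y_j$, as appropriate, and
integrate in time. In \eqref{a}$_k$ and \eqref{d}$_k$, move the time derivative
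onto $\chi$. Every term now converges as $k\to\infty$.

The limits of \eqref{a}$_k$ and \eqref{d}$_k$ extend by density to all $z\in V$
and $y\in X$. They say that the distributional derivatives $\dot\ph$ and
$\dot\theta$ belong to $L^2(V')$ and $L^2(X')$ and satisfy \eqref{a} and
\eqref{d}. Being weakly continuous, $\ph$ and $\theta$ are the continuous
representatives in $H^1(V')$ and $H^1(X')$, so the initial values are those
found in Step~2.

Equations \eqref{b}, \eqref{c} and \eqref{e} hold for all $z_j,\eta_j,y_j$
outside a single null set of times. Density gives \eqref{c} and \eqref{e}. Each
$z\in V\cap L^\infty$ is the limit, in $V$ and a.e., of a uniformly bounded
sequence taken from $(z_j)$. So dominated convergence gives \eqref{b}.

The bounds \eqref{bound} pass to the limit by weak lower semicontinuity and
Fatou's lemma. The bounds for $\dot\ph$, for $\dot\theta$, and for $p$ in
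$L^\infty(L^2)$ then follow from \eqref{a}, \eqref{d} and \eqref{e}. This
proves Theorem~\ref{main}(i). \qed

\section{Higher integrability}

We use the linear case of \cite[Theorem~1.1 and Proposition~1.2]{HMW}. Below,
$q'=q/(q-1)$.

\begin{quoted}
Let $\Omega$ and $\Gamma_D$ be as in Theorem~\ref{main}\textup{(ii)}, and let
$0<\lambda\le\Lambda$. There is $q_*>2$ with the following property. Let
$q\in[2,q_*]$, and let $\mathbb D$ be a measurable field on $\Omega$ of linear
operators on $\R^{n\times n}_{\rm sym}$ with $\mathbb DE:E\ge\lambda|E|^2$ and
$|\mathbb DE|\le\Lambda|E|$. Then $v\mapsto(\mathbb D\E v,\E\,\cdot\,)$ is an
isomorphism from $\W^q$ onto $(\W^{q'})'$, and the norm of its inverse is
bounded independently of $\mathbb D$.
\end{quoted}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)}]
Take $q_*$ for the bounds of $\C_\nu$, and let $q=\min\{r,q_*,3\}$. By
\eqref{dw} and \eqref{e}, equation \eqref{c} reads $B(t)\dot u+A(t)u=b(t)$,
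where
\begin{gather*}
B(t)v=(\C_\nu(\ph(t))\E v,\E\,\cdot\,),\qquad
A(t)v=(2\C(\ph(t))\E v,\E\,\cdot\,),\\
b=\ell+\big(2\C(\ph)\T(\ph)+\alpha(\ph)pI,\ \E\,\cdot\,\big).
\end{gather*}
Since $n\le3$ and $q\le3$, we have $V\subset L^q$. Also $q'\ge3/2$, so
$W^{1,q'}(\Omega)$ embeds in $L^2(\Omega)$ and has traces in
$L^2(\partial\Omega)$. Hence $b\in L^2((\W^{q'})')$.

Let $a\in\{2,q\}$. The operators $A(t),B(t):\W^a\to(\W^{a'})'$ and the inverses
$B(t)^{-1}$ are bounded uniformly in $t$. Since $\ph\in C([0,T];L^2)$,
dominated convergence shows that $A$ and $B$ are strongly continuous in $t$. So
is $B^{-1}$, because
$B(t)^{-1}-B(\tau)^{-1}=B(t)^{-1}(B(\tau)-B(t))B(\tau)^{-1}$. By Picard
iteration, the linear ordinary differential equation
\[
\dot v=B(t)^{-1}\big(b(t)-A(t)v\big),\qquad v(0)=u_0,
\]
has exactly one solution in $H^1(\W^a)$. For $a=2$ this solution is $u$. The
solution for $a=q$ is also a solution for $a=2$, so it equals $u$.
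\end{proof}

\section{The model without viscosity}\label{s:inviscid}

\begin{theorem}
Let $\C_\nu=0$, and otherwise assume \textup{(H1)--(H4)}. Then
Theorem~\ref{main}\textup{(i)} holds with $u\in L^\infty(U)$ in place of
$u\in H^1(U)$, and with no initial condition for $u$.
\end{theorem}

\begin{proof}
In the $k$-th Galerkin problem take $\C_\nu=k^{-1}\mathrm{Id}$ and $u_0=0$. By
\eqref{coerc}, $|\ell(u_k)|\le\frac12F_k+C$. So for a large constant $K$, the
quantity $\tilde F_k=F_k-\ell(u_k)+K$ is comparable to $1+F_k$. Move
$\ell(\dot u_k)$ to the left side of \eqref{energy} and estimate the other
terms as before:
\[
\frac{d}{dt}\tilde F_k+c\|\nabla\mu_k\|^2+k^{-1}\|\E\dot u_k\|^2+c\|p_k\|_X^2
\le C\tilde F_k .
\]
Thus \eqref{bound} holds with $k^{-1/2}\dot u_k$ in place of $\dot u_k$. In
particular, the viscous stress $k^{-1}\E\dot u_k$ tends to $0$ in $L^2(Q)$.
Step~2 is unchanged, except that now $u_k\to u$ weakly-$*$ in $L^\infty(U)$.

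In Step~3, identity \eqref{key1} and the first limit in \eqref{null} remain
valid. Testing \eqref{c}$_k$ with $u_k-P_ku$ gives, as in \eqref{key2},
$(w_E(\xi_k),e_k)_T\to0$. Subtract the strongly convergent sequence
$w_E(\ph_k,\E u,\theta)$ from the first factor, and add the first limit in
\eqref{null} with $t=T$. By \eqref{dw}, the result is
\[
\int_Q2\C(\ph_k)e_k:e_k+M(\ph_k)\big(d_k-\alpha(\ph_k)\tr e_k\big)^2\to0 .
\]
Hence $e_k\to0$ and $d_k\to0$ in $L^2(Q)$. So $\xi_k\to\xi$ and
$\sigma_k\to w_E(\xi)$ in $L^2(Q)$, and Step~4 applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGH} H.~Abels, H.~Garcke, J.~Haselb\"ock, \emph{Existence of weak
solutions to a Cahn--Hilliard--Biot system}, Nonlinear Anal. Real World Appl.
81 (2025), 104194; arXiv:2403.07515.

\bibitem{AH} H.~Abels, J.~Haselb\"ock, \emph{Local well-posedness of the
Cahn--Hilliard--Biot system}, preprint.

\bibitem{BF} A.~Brunk, M.~Fritz, \emph{Structure-preserving approximation of
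the Cahn--Hilliard--Biot system}, arXiv:2407.12349.

\bibitem{F} M.~Fritz, \emph{On the well-posedness of the Cahn--Hilliard--Biot
model and its applications to tumor growth}, arXiv:2310.07050 (revised
version).

\bibitem{G} H.~Garcke, \emph{On Cahn--Hilliard systems with elasticity}, Proc.
Roy. Soc. Edinburgh Sect.~A 133 (2003), 307--331.

\bibitem{GLS} H.~Garcke, K.~F.~Lam, A.~Signori, \emph{On a phase field model of
Cahn--Hilliard type for tumour growth with mechanical effects}, Nonlinear Anal.
Real World Appl. 57 (2021), 103192.

\bibitem{Gr} K.~Gr\"oger, \emph{A $W^{1,p}$-estimate for solutions to mixed
boundary value problems for second order elliptic differential equations},
Math. Ann. 283 (1989), 679--687.

\bibitem{HMW} R.~Herzog, C.~Meyer, G.~Wachsmuth, \emph{Integrability of
displacement and stresses in linear and nonlinear elasticity with mixed
boundary conditions}, J. Math. Anal. Appl. 382 (2011), 802--813.

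\bibitem{H} E.~Hopf, \emph{\"Uber die Anfangswertaufgabe f\"ur die
hydrodynamischen Grundgleichungen}, Math. Nachr. 4 (1951), 213--231.

\bibitem{M} A.~Moussa, \emph{Some variants of the classical Aubin--Lions
lemma}, J. Evol. Equ. 16 (2016), 65--93.

\bibitem{RS} C.~Riethm\"uller, E.~Storvik, \emph{On the convergence and
efficiency of splitting schemes for the Cahn--Hilliard--Biot model},
arXiv:2601.22854.

\bibitem{RSBR} C.~Riethm\"uller, E.~Storvik, J.~W.~Both, F.~A.~Radu,
\emph{Well-posedness analysis of the Cahn--Hilliard--Biot model},
arXiv:2310.18231.

\bibitem{SBNR} E.~Storvik, J.~W.~Both, J.~M.~Nordbotten, F.~A.~Radu, \emph{A
Cahn--Hilliard--Biot system and its generalized gradient flow structure}, Appl.
Math. Lett. 126 (2022), 107799.

\end{thebibliography}
\end{document}
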